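\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\IZ{\mathbb Z}
\def\IQ{\mathbb Q}
\def\IT{\mathbb T}
\def\IL{\mathcal L}
\def\Hc{\mathcal H}
\def\I{\mathcal I}
\def\R{\mathcal R}
\def\Nm{\mathcal N}
\def\Sc{\mathcal S}
\def\Oo{\mathcal O}
\def\A{\mathfrak A}
\def\B{\mathfrak B}
\def\Cf{\mathfrak C}
\def\m{\mathbf m}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\title[Norm one elements at the optimal scale]{Equidistribution of norm one elements in CM-fields at the optimal scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a CM-field of degree $2N$. Akhtari, Vaaler and Widmer counted the elements of relative norm one and height at most $\Hc$ whose arguments lie in a box $\I$. Their error term is $O(\Hc^{2N-1})$ for $N\geq2$ and $O(\Hc\log\Hc)$ for $N=1$.

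We replace these by $O(\Hc^N(1+|\I|\Hc^N)^{(2N-3)/(2N+1)+\eps})$ and $O(\Hc)$. Hence the asymptotic formula holds for boxes of any shape as soon as $|\I|\Hc^N\to\infty$, whereas some boxes of volume $\Hc^{-N}$ are empty. If the height is cut off smoothly, we obtain the error term $O(\Hc^N)$ for all boxes, and this is best possible for every $K$. For the sharp cut-off we also obtain a power saving that tends to infinity with $N$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a CM-field of degree $2N$, that is, a totally complex quadratic extension of a totally real field $k$. We pick embeddings $\sigma_1,\ldots,\sigma_N$ of $K$ into $\IC$, one from each conjugate pair. This article is about the distribution of the group
$$\Sc_K=\{\alpha\in K;\ |\sigma_n(\alpha)|=1\text{ for }1\leq n\leq N\},$$
which is the kernel of the norm from $K^\times$ to $k^\times$, in the torus $\IT^N=(\IR/2\pi\IZ)^N$.

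Put $\theta(\alpha)=(\arg\sigma_n(\alpha))_n$. A \emph{box} is a product $\I=\I_1\times\cdots\times\I_N$ of intervals in $[0,2\pi)$, and $|\I|$ is its volume. With $H$ the absolute multiplicative Weil height, we set
$$\Sc_K(\I)=\{\alpha\in\Sc_K;\ \theta(\alpha)\in\I\},\qquad
\Sc_K(\I,\Hc)=\{\alpha\in\Sc_K(\I);\ H(\alpha)\leq\Hc\}.$$
Let $h_k$ and $R_k$ be the class number and the regulator of $k$, let $\Delta_K$ be the discriminant of $K$, and let $D_{K/k}$ be the relative discriminant. We define
\begin{equation}\label{def:AK}
A_K=\Bigg(\prod_{P|D_{K/k}}\frac{2N_{k/\IQ}(P)}{N_{k/\IQ}(P)+1}\Bigg)\frac{2^{N-2}h_kR_k}{\zeta_k(2)\sqrt{|\Delta_K|}},
\end{equation}
where $P$ runs over prime ideals of $\Oo_k$, and
$$E_K(\I,\Hc)=\#\Sc_K(\I,\Hc)-A_K|\I|\Hc^{2N}.$$
Akhtari, Vaaler and Widmer \cite[Theorem 1.1]{AVW} proved\footnote{Our $R_k$ is the usual regulator, and (\ref{def:AK}) is $2^{N-1}$ times the constant printed in \cite{AVW}. The two agree if the regulator there is formed with the map $(2\log|\sigma_n|)_n$ used in \cite[Section 5]{AVW}. We compute the constant in Lemma \ref{lem:poisson}.} that
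\begin{equation}\label{eq:AVW}
E_K(\I,\Hc)\ll_K\begin{cases}\Hc\log\Hc&\text{if }N=1,\\ \Hc^{2N-1}&\text{if }N\geq2.\end{cases}
\end{equation}
Our main result improves this for every CM-field and every box.

\begin{theorem}\label{thm:main}
Let $K$ be a CM-field of degree $2N$, let $\I$ be a box, and let $\Hc\geq1$. If $N=1$ then $E_K(\I,\Hc)\ll_K\Hc$. If $N\geq2$ then for every $\eps>0$
$$E_K(\I,\Hc)\ll_{K,\eps}\Hc^N\left(1+|\I|\Hc^N\right)^{\frac{2N-3}{2N+1}+\eps}.$$
\end{theorem}

For $N\geq2$ the error is thus always $O(\Hc^{2N-2+2/(2N+1)+\eps})$. For quartic fields, for instance, the exponent drops from $3$ to $12/5+\eps$. The gain is larger for small boxes. The estimate (\ref{eq:AVW}) gives an asymptotic formula only if $|\I|\Hc\to\infty$, and we now have the following range.

\begin{corollary}\label{cor:range}
We have $\#\Sc_K(\I,\Hc)\sim A_K|\I|\Hc^{2N}$ as $|\I|\Hc^N\to\infty$, uniformly in the position and the shape of the box $\I$.
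\end{corollary}

The scale $\Hc^{-N}$ in the corollary is the correct one, and Theorem \ref{thm:main} is sharp for $N=1$. Both facts follow from a simple observation.

\begin{proposition}\label{prop:empty}
Let $\Hc\geq1$ and $\I=(0,1/\Hc)^N$. Then $\Sc_K(\I,\Hc)$ is empty, so that $|E_K(\I,\Hc)|=A_K\Hc^N$.
\end{proposition}

With a smooth cut-off for the height we attain this order of magnitude for all $N$ and all boxes, without any logarithmic factor. The box itself is not smoothed.

\begin{theorem}\label{thm:smooth}
Let $w$ be a smooth function on $[0,\infty)$ with bounded support. For every box $\I$ and every $\Hc\geq1$ we have
$$\sum_{\alpha\in\Sc_K(\I)}w\left(\frac{H(\alpha)}{\Hc}\right)=A_K|\I|\Hc^{2N}\int_0^\infty w(u^{1/(2N)})\,du+O_{K,w}(\Hc^N).$$
\end{theorem}

By Proposition \ref{prop:empty} this error term is best possible whenever the integral is non-zero. Returning to the sharp cut-off, we can save an arbitrarily large power of $\Hc$ when the degree is large.

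\begin{theorem}\label{thm:large}
Let $N\geq3$, and put
$$\delta_N=\max\left\{\frac{N^{1/3}}{7},\ \max_{r\in\IZ,\,r\geq3}\frac{rN}{N+2^{r-1}-1}\right\}.$$
Then $E_K(\I,\Hc)\ll_{K,\eps}\Hc^{2N-\delta_N+\eps}$ for every box $\I$, every $\Hc\geq1$ and every $\eps>0$.
\end{theorem}

For a fixed box this is stronger than Theorem \ref{thm:main} when $N\geq5$. Dividing by the number $\#\Sc_K(\Hc)$ of all elements of height at most $\Hc$, we get bounds for the discrepancy
$$D_\Hc(\Sc_K)=\sup_\I\left|\frac{\#\Sc_K(\I,\Hc)}{\#\Sc_K(\Hc)}-\frac{|\I|}{(2\pi)^N}\right|.$$

\begin{corollary}
If $N=1$ then $D_\Hc(\Sc_K)\asymp_K\Hc^{-1}$. If $N\geq2$ then
$$(2\pi\Hc)^{-N}\leq D_\Hc(\Sc_K)\ll_{K,\eps}\Hc^{-\delta+\eps},$$
where $\delta=4N/(2N+1)$ for $N\leq4$ and $\delta=\delta_N$ for $N\geq5$.
\end{corollary}

One expects that $E_K(\I,\Hc)\ll\Hc^{N+\eps}$ for all boxes. For $N\geq2$ we do not prove this unconditionally. The next result shows what follows from information on $L$-functions.

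\begin{theorem}\label{thm:cond}
Let $1/2\leq b<1$ and $\eps>0$.
\begin{itemize}
\item[(i)] If $\zeta_k(s)\neq0$ for $\Re s>b$, then $E_K(\I,\Hc)\ll_{K,b,\eps}\Hc^N$ for all boxes with $|\I|\leq\Hc^{-N+1-b-\eps}$.
\item[(ii)] Suppose that $L(b+it,\chi)\ll_{K,\eps'}(2+|t|+|\m|)^{\eps'}$ for all $\eps'>0$, all $\m\in\IZ^N$, and all unramified Hecke characters $\chi$ of $K$ with
\begin{equation}\label{eq:type}
\chi(\beta\Oo_K)=\prod_{n=1}^N\left(\sigma_n(\beta)/\overline{\sigma_n(\beta)}\right)^{m_n}.
\end{equation}
Then $E_K(\I,\Hc)\ll_{K,b,\eps}\Hc^{2Nb+\eps}$ for all boxes.
\end{itemize}
\end{theorem}

So the Lindel\"of hypothesis for these characters gives the expected bound. Following the work of OpenAI \cite{OpenAI}, the preprints of Cureton and Thorner \cite{CT} and of Liu \cite{Liu1} supply the hypothesis of (i) with $b=31/32$ and $b=7/8$. Proofs of the Riemann hypothesis for Dedekind zeta functions have also been announced (see \cite{Liu2}). These results concern characters of finite order, while (\ref{eq:type}) has infinite order for $\m\neq0$, so they do not give the hypothesis of (ii). None of our proofs uses them.

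Equidistribution of $\Sc_K$ was first proved, for $N=1$ and without a rate, by Petersen and Sinclair \cite{PS}, who used Hecke $L$-functions. For general boxes we know of no earlier improvement of (\ref{eq:AVW}). The single box $[0,2\pi)^N$ is special, as it involves only $\m=0$. There one is essentially counting ideals, and the estimates of Nowak \cite{Nowak} and Lao \cite{Lao}, as well as the preprints above, are relevant. Lao's exponent corresponds to $r=3$ in Theorem \ref{thm:large}.

Theorem \ref{thm:smooth} and the case $N=1$ of Theorem \ref{thm:main} are analogues of Niederreiter's theorem \cite{Nied} on the exact order of the discrepancy of Farey fractions, which was refined by Dress \cite{Dress}. From Niederreiter we take the idea of removing a logarithm by cancellation in the M\"obius function.

The article is organised as follows. In Sections \ref{sec:basics} and \ref{sec:sieve} we pass from $\Sc_K$ to lattice points by Hilbert's Theorem 90 and a sieve. This is a reformulation of the reduction in \cite{AVW}. We then apply Poisson summation, and Section \ref{sec:fourier} bounds the Fourier transforms that occur.

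Section \ref{sec:lattice} contains the central step, which is the estimate for the sum over the dual lattice. Dyadic decompositions of such sums are familiar from Skriganov's work \cite{Skr} on lattice points in boxes, and they normally cost a power of a logarithm. We show that only boundedly many lines $k\xi$ matter, and that a symmetry of the edges of the box makes the sum along each line converge.

Section \ref{sec:estimate} combines this with Landau's method for the ideal theorem, and Section \ref{sec:proof} completes the proofs of Theorems \ref{thm:main} and \ref{thm:smooth}. The last two sections prove Theorems \ref{thm:large} and \ref{thm:cond}.

\section{Basics on norm one elements}\label{sec:basics}
We identify $\beta\in K$ with $(\beta_n)_n=(\sigma_n(\beta))_n\in\IC^N$. The non-trivial automorphism of $K/k$ then becomes complex conjugation $\beta\mapsto\bar\beta$ in every coordinate. For $z,\zeta\in\IC^N$ we put
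$$|z|=\max_n|z_n|,\qquad\Nm(z)=\prod_n|z_n|^2,\qquad\langle\zeta,z\rangle=\Re\sum_n\zeta_nz_n.$$
We also write $\Nm$ for the absolute norm of ideals of $K$, and $e(x)=e^{2\pi ix}$.

The number $\eps>0$ is arbitrarily small, $B$ is arbitrarily large, and $C$ depends only on $N$. They may change from line to line. Implied constants may depend on $K,\eps,B$, and on auxiliary smooth functions through their supports and bounds for finitely many derivatives. They never depend on $\I$.

If $\alpha\in\Sc_K$ then $\alpha\bar\alpha=1$. Hence $\alpha\Oo_K=\B_\alpha\bar\B_\alpha^{-1}$ with coprime integral ideals $\B_\alpha$ and $\bar\B_\alpha$, and $H(\alpha)^{2N}=\Nm\B_\alpha$. For distinct $\alpha,\alpha'\in\Sc_K$ the ideal $(\alpha-\alpha')\bar\B_\alpha\bar\B_{\alpha'}$ is integral and non-zero. Taking norms gives Liouville's inequality
\begin{equation}\label{eq:liou}
\prod_n|\alpha_n-\alpha_n'|\geq(H(\alpha)H(\alpha'))^{-N}.
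\end{equation}
Every factor on the left is at most $2$, so for each $n$ we also have
\begin{equation}\label{eq:spacing}
|\alpha_n-\alpha_n'|\geq2^{1-N}(H(\alpha)H(\alpha'))^{-N}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:empty}]
If $\theta(\alpha)\in(0,1/\Hc)^N$ then $0<\prod_n|\alpha_n-1|<\Hc^{-N}$. By (\ref{eq:liou}) with $\alpha'=1$ this forces $H(\alpha)>\Hc$.
\end{proof}

A non-zero fractional ideal of $K$ is \emph{ambiguous} if it equals its conjugate. The ambiguous ideals form a free abelian group. Its basis consists of the ideals $P\Oo_K$ for the primes $P\nmid D_{K/k}$ of $k$, and the prime ideals of $K$ above the primes $P|D_{K/k}$. Let $\varrho$ be the number of the latter primes. We fix a system $\R$ of representatives of this group modulo the ideals $a\Oo_K$ with $a\in k^\times$, each of them containing $\Oo_K$. Then $\#\R=2^\varrho h_k$. The letter $\A$ always denotes an integral ambiguous ideal.

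\begin{lemma}\label{lem:param}
Let $\Cf$ be ambiguous, let $0\neq\beta\in\Cf$, and put $\alpha=\beta/\bar\beta$. Then $\beta\Cf^{-1}=\A\B_\alpha$ for some $\A$. As $\Cf$ runs over $\R$ and $\beta$ over $(\Cf\setminus\{0\})/\Oo_k^\times$, each pair $(\alpha,\A)$ with $\alpha\in\Sc_K$ occurs exactly once.
\end{lemma}
\begin{proof}
The integral ideal $\mathfrak F=\beta\Cf^{-1}$ satisfies $\mathfrak F\bar\B_\alpha=\bar{\mathfrak F}\B_\alpha$. Thus $\B_\alpha$ divides $\mathfrak F$, and the quotient is ambiguous. Conversely, let $(\alpha,\A)$ be given. By Hilbert's Theorem 90 we have $\alpha=\beta/\bar\beta$, with $\beta$ unique up to $k^\times$. The ideal $\Cf=\beta(\A\B_\alpha)^{-1}$ is ambiguous and contains $\beta$. The condition $\Cf\in\R$ can be met, and it determines $\beta$ up to $\Oo_k^\times$.
\end{proof}

\section{Sieving}\label{sec:sieve}
The generating series of the integral ambiguous ideals is
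$$\zeta^*(s)=\sum_\A\Nm\A^{-s}=\zeta_k(2s)\prod_{P|D_{K/k}}\left(1+N_{k/\IQ}(P)^{-s}\right),$$
and $O(Z^{1/2})$ of them have norm at most $Z$. Let $\mu$ be the M\"obius function of the monoid of these ideals. We write $\A\sim Z$ for $Z\leq\Nm\A<2Z$, and
$$M(Z,t)=\sum_{\A\sim Z}\mu(\A)\Nm\A^{it}.$$

\begin{lemma}\label{lem:mu}
For $Z\geq1$ and real $t$ we have $M(Z,t)\ll Z^{1/2}(1+|t|)^\eps(\log2Z)^{-B}$.
\end{lemma}
\begin{proof}
By the prime ideal theorem with the classical error term, the sum of the M\"obius function of $k$ over ideals of norm at most $x$ is $O(x(\log2x)^{-B})$. The series $1/\zeta^*(s)$ is the product of $1/\zeta_k(2s)$ and a Dirichlet series that converges absolutely for $\Re s>0$. Hence $\sum_{\Nm\A\leq Z}\mu(\A)\ll Z^{1/2}(\log2Z)^{-B}$. Partial summation and the trivial bound give
$$M(Z,t)\ll Z^{1/2}\min\{1,(1+|t|)(\log2Z)^{-B/\eps}\},$$
and it remains to use $\min\{1,x\}\leq x^\eps$.
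\end{proof}

Let $h$ be a bounded measurable function on $\IT^N$, and let $w$ be one on $(0,\infty)$ with bounded support. Using Lebesgue measure in both integrals, we define
\begin{align*}
E(h,w,X)&=\sum_{\alpha\in\Sc_K}h(\theta(\alpha))\,w\Big(\frac{H(\alpha)^{2N}}X\Big)-A_KX\int h\int w,\\
E^*(h,w,Y)&=\sum_{\Cf,\beta}h(2\arg\beta)\,w\Big(\frac{\Nm(\beta\Cf^{-1})}Y\Big)-\zeta^*(1)A_KY\int h\int w.
\end{align*}
Here $(\Cf,\beta)$ runs over the pairs of Lemma \ref{lem:param}. That lemma and M\"obius inversion give
\begin{equation}\label{eq:inversion}
E(h,w,X)=\sum_\A\mu(\A)E^*(h,w,X/\Nm\A).
\end{equation}
As $\Oo_k^\times$ has finite index in $\Oo_K^\times$, each ideal occurs as $\beta\Cf^{-1}$ for $O(1)$ pairs. So there are $O(l^\eps)$ pairs with $\Nm(\beta\Cf^{-1})=l$, and we have the trivial bounds $E^*(h,w,Y)\ll Y$ and $E(h,w,X)\ll X$ for all $X,Y>0$.

From now on let $X\geq2$ and $\IL=\log2X$. Fix a smooth function $\eta\geq0$ with support in $[-1,1]$ and integral $1$, and put
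$$\eta_X(\theta)=\prod_nX\eta(X\theta_n),\qquad f=\one_\I*\eta_X.$$

\begin{lemma}\label{lem:sieve}
If $w\ll1$ is supported in $(0,3]$ then
$$E(\one_\I,w,X)=\sum_Z\sum_{\A\sim Z}\mu(\A)E^*(f,w,X/\Nm\A)+O(X^{1/2}),$$
where $Z$ runs over the powers of $2$ with $1\leq Z\leq X$.
\end{lemma}
\begin{proof}
We have $\int f=|\I|$, and $f(\theta)=\one_\I(\theta)$ unless some $\theta_n$ is within $1/X$ of an endpoint of $\I_n$. By (\ref{eq:spacing}) this happens for only $O(1)$ elements with $H(\alpha)^{2N}\leq3X$. So we may replace $\one_\I$ by $f$ and apply (\ref{eq:inversion}). The omitted ideals contribute $\ll\sum_{\Nm\A>X}X/\Nm\A\ll X^{1/2}$.
\end{proof}

\section{Fourier transforms}\label{sec:fourier}
Fix a smooth function $w_0\geq0$ with compact support in $(0,\infty)$ and equal to $1$ on $[1/20,3]$. Put $w_t(u)=w_0(u)u^{it}$. By Dirichlet's unit theorem and a partition of unity there is a smooth function $\Omega$ with compact support in $(\IC^\times)^N$, depending only on $|z_1|,\ldots,|z_N|$, such that
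$$\sum_{u\in\Oo_k^\times}\Omega(uz)=w_0(\Nm(z)).$$
We set
$$F_{h,t}(z)=\Omega(z)\Nm(z)^{it}h(2\arg z),\qquad\widehat F(\zeta)=\int_{\IC^N}F(z)e(-\langle\zeta,z\rangle)\,dz.$$
The lattice dual to $\Cf$ is $\Cf^*=2\Cf^{-1}\mathfrak d^{-1}$, where $\mathfrak d$ is the different of $K$. If $\Cf$ is ambiguous then so is $\Cf^*$.

\begin{lemma}\label{lem:poisson}
Let $h$ be smooth, and put $R_\Cf=(Y\Nm\Cf)^{1/(2N)}$. Then
$$E^*(h,w_t,Y)=\frac{2^NY}{\sqrt{|\Delta_K|}}\sum_{\Cf\in\R}\ \sum_{0\neq\xi\in\Cf^*}\widehat F_{h,t}(R_\Cf\xi).$$
\end{lemma}
\begin{proof}
The sum over $\beta$ in the definition of $E^*$ unfolds to $\sum_{\beta\in\Cf}F_{h,t}(\beta/R_\Cf)$. We apply Poisson summation to the lattice $\Cf$, whose determinant is $2^{-N}\Nm\Cf\sqrt{|\Delta_K|}$.

To find the term $\xi=0$ we use the coordinates $x_n=\log|z_n|^2$ and $\arg z_n$, in which the volume element has density $2^{-N}e^{x_1+\cdots+x_N}$. The group $\Oo_k^\times$ preserves $x_1+\cdots+x_N$. It acts on $(x_1,\ldots,x_{N-1})$, with kernel $\{\pm1\}$, through a lattice of determinant $2^{N-1}R_k$. Hence
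$$\widehat F_{h,t}(0)=2^{-N}\cdot\frac{2^{N-1}R_k}2\int h\int w_t.$$
The terms $\xi=0$ therefore add up to $2^\varrho h_k2^{N-2}R_k|\Delta_K|^{-1/2}Y\int h\int w_t$. The constant here is $\zeta^*(1)A_K$, as required.
\end{proof}

We need two standard bounds for oscillatory integrals. The first is van der Corput's second derivative test: if $\Psi$ is real and $|\Psi''|\geq\Lambda$ on an interval, then the integral of $Ge^{i\Psi}$ over it is $\ll\Lambda^{-1/2}(\sup|G|+\int|G'|)$ (see \cite[Lemma 4.4]{Tit} and integrate by parts). The second is the following.

\begin{lemma}\label{lem:stat}
Let $G$ be a smooth function with compact support in $\IC$. Let $\varphi$ be holomorphic, with $|\varphi''|\asymp\Lambda$, at all points within a fixed distance of this support. Then $\int_\IC Ge^{i\Re\varphi}\ll(1+\Lambda)^{-1}$.
\end{lemma}
\begin{proof}
By Cauchy's estimates the higher derivatives of $\varphi$ are $O(\Lambda)$. After a partition of unity, $G$ is supported in a small disc on which $|\varphi'(z+y)-\varphi'(z)|\gg\Lambda|y|$. We expand the square of the modulus of the integral and integrate by parts three times in $z$. This bounds the square by $\int_{|y|\ll1}(1+\Lambda|y|)^{-3}dy\ll(1+\Lambda)^{-2}$.
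\end{proof}

Next we separate the edges of the box from its interior. Fix an even smooth function $\rho$ with support in $[-1,1]$ and equal to $1$ near $0$. For $T\geq1$ define $j_T$ on $\IT$ by
$$j_T(\theta)=\tfrac12\,\mathrm{sgn}(\theta)\rho(T\theta)\qquad(|\theta|\leq\pi).$$
We call its translates \emph{edge functions}. If $\I_n$ has endpoints $a\leq a'$ then, apart from these two points,
\begin{equation}\label{eq:split}
\one_{\I_n}(\theta)=\phi_n(\theta)+j_T(\theta-a)-j_T(\theta-a')
\end{equation}
with a smooth function $\phi_n$, because the jumps cancel. We have $\phi_n\ll1$ and $\int|\phi_n^{(i)}|\ll_i T^{i-1}$ for $i\geq1$. So the Fourier coefficients satisfy
\begin{equation}\label{eq:coeff}
\widehat\phi_n(m)\ll(1+|m|)^{-1}(1+|m|/T)^{-B}.
\end{equation}
For $0<\eps<1/2$ we put
$$g(x)=x^\eps(1+x)^{-2},\qquad\kappa=1+|t|/T.$$
It is essential later that $g$ decays at $0$ as well as at $\infty$.

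\begin{lemma}\label{lem:FT}
Let $h(\theta)=\prod_nh_n(\theta_n)$, where each $h_n$ is either a translate of $\phi_n$ or an edge function $j_T(\cdot-a_n)$. Put $\ell_n(z)=|z|$ in the first case and $\ell_n(z)=|\Re(e^{ia_n/2}z)|$ in the second. If the second case occurs $\nu$ times, then for $\zeta\in(\IC^\times)^N$
$$\widehat F_{h,t}(\zeta)\ll\kappa^CT^{2N\eps}(1+|t|)^{-\nu/2}\prod_n\frac{g(\ell_n(\zeta_n)/T)}{|\zeta_n|}.$$
\end{lemma}
\begin{proof}
A Fourier expansion in $(|z_n|)_n$ writes $\Omega$ as a rapidly convergent sum of products $\prod_n\omega_n(|z_n|)$, with smooth $\omega_n$ supported in a fixed compact subset of $(0,\infty)$. So it suffices to treat one coordinate, that is, the function $F(z)=\omega(|z|)|z|^{2it}h_n(2\arg z)$ on $\IC$.

Suppose first that $h_n(\theta)$ is replaced by $e^{im\theta}$. The phase in $\widehat F(\zeta)$ is locally $\Re(c\log z-2\pi\zeta z)$ with $c=2t-2im$. Lemma \ref{lem:stat} gives $\widehat F(\zeta)\ll(1+|c|)^{-1}$. If $|\zeta|$ exceeds a large multiple of $1+|c|$, integration by parts gives $\widehat F(\zeta)\ll|\zeta|^{-3}$. In both cases
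$$\widehat F(\zeta)\ll(1+|\zeta|)^{-1}\Big(1+\frac{|\zeta|}{1+|c|}\Big)^{-2}.$$
Now $1+|c|\ll\kappa T(1+|m|/T)$ and $(1+|\zeta|)^{-1}\leq|\zeta|^{\eps-1}$. Summing over $m$ with (\ref{eq:coeff}), we get $\widehat F(\zeta)\ll\kappa^2T^{2\eps}g(|\zeta|/T)/|\zeta|$ for a translate of $\phi_n$.

Now let $h_n$ be an edge function. After a rotation we may assume $a_n=0$. Write $z=x+iy$ and $\zeta=U-iV$. On the support of $F$ we have $|x|\asymp1$ and $y\ll1/T$. Thus $F(z)=|x|^{2it}G(x,Ty)$, where
$$G(x,y)=\frac{\mathrm{sgn}(xy)}2\,\omega\Big(\Big|x+\frac{iy}T\Big|\Big)\Big(1+\frac{y^2}{T^2x^2}\Big)^{it}\rho\Big(2T\arctan\frac y{Tx}\Big).$$
The support of $G$ lies in a fixed compact set that avoids $x=0$. On each of the half-planes $y>0$ and $y<0$ its derivatives of order $i$ are $O_i(\kappa^i)$. We have
$$\widehat F(\zeta)=\frac1T\iint|x|^{2it}G(x,y)e(-Ux-Vy/T)\,dx\,dy.$$
If $|V|>T$ we integrate by parts once in $y$, which leaves boundary terms at $y=0$. If $|U|>T$ we integrate by parts three times in $x$, gaining a factor $O(\kappa T/|U|)$ each time. Then we apply the second derivative test to the integrals over $x$. The result is
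$$\widehat F(\zeta)\ll\kappa^C(1+|t|)^{-1/2}(T+|V|)^{-1}(1+|U|/T)^{-3}.$$
The same bound holds for $\partial\widehat F/\partial U$. Since $G$ is odd in $x$, we have $\widehat F=0$ when $U=0$. We may therefore insert a factor $\min\{1,|U|\}\leq T^\eps(|U|/T)^\eps$. Finally $(T+|V|)(1+|U|/T)\geq|\zeta|$, and the lemma follows.
\end{proof}

\section{Lattice point counting}\label{sec:lattice}
In this section $\Lambda$ is a fixed ambiguous ideal. For each $n$ the function $\ell_n(z)$ is either $|z|$ or $|\Re(u_nz)|$ with $|u_n|=1$. All estimates are uniform in the $u_n$. For $Q>0$ and $0\neq\xi\in\Lambda$ we put
$$\Phi(\xi)=\prod_n\frac{g(Q\ell_n(\xi_n))}{|\xi_n|}.$$
The \emph{line} of $\alpha\in\Sc_K$ is the set $\Lambda_\alpha=\{\xi\in\Lambda\setminus\{0\};\ \xi/\bar\xi=\alpha\}$. Two points are on the same line if and only if their quotient lies in $k$.

\begin{lemma}\label{lem:line}
For positive $b_1,\ldots,b_n,\ldots,b_N$ the number of $\xi\in\Lambda_\alpha$ with $|\xi_n|\leq b_n$ for all $n$ is $O(H(\alpha)^{-N}\prod_nb_n)$. Moreover, $\sum_{\xi\in\Lambda_\alpha}\Phi(\xi)\ll H(\alpha)^{-N}$.
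\end{lemma}
\begin{proof}
By Lemma \ref{lem:param} each $\xi\in\Lambda_\alpha$ satisfies $\prod_n|\xi_n|\geq q$, where $q=(\Nm\Lambda)^{1/2}H(\alpha)^N$. The same holds for the difference of two distinct points of $\Lambda_\alpha$. The points to be counted lie in a real $N$-dimensional box with sides $2b_n$, and if there are any then $\prod_n b_n\geq q$. We cut the first side into $O(\prod_nb_n/q)$ equal parts, so that each resulting box has volume less than $q$. Each of these contains at most one point, which proves the first claim.

On $\Lambda_\alpha$ we have $Q\ell_n(\xi_n)=c_n|\xi_n|$ with constants $c_n\geq0$. If one of them is zero then $\Phi$ vanishes on the line. Otherwise, by the first claim, the points with $2^{i_n-1}<c_n|\xi_n|\leq2^{i_n}$ for all $n$ contribute $\ll H(\alpha)^{-N}\prod_ng(2^{i_n})$. The series $\sum_{i\in\IZ}g(2^i)$ converges, and the second claim follows.
\end{proof}

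\begin{proposition}\label{prop:dual}
For $Q>0$ and $X\geq2$ we have
$$\sum_{\xi\in\Lambda,\ 0<Q|\xi|\leq X^2}\Phi(\xi)\ll1+\IL^N\left(Q^{-N}+Q^{-1/4}\right).$$
\end{proposition}
\begin{proof}
The ratios $\ell_n(\xi_n)/|\xi_n|$ are constant on each line. We call $\Lambda_\alpha$ \emph{exceptional} if $H(\alpha)^N<Q^{1/4}$ and one of these ratios is at most $Q^{-1/2}$. In this case $Q>1$, so the corresponding $\ell_n$ is of the second kind, and
$$|\alpha_n+\bar u_n^2|=2\ell_n(\xi_n)/|\xi_n|\leq2Q^{-1/2}.$$
By (\ref{eq:spacing}) the numbers $\alpha_n$ with $H(\alpha)^N<Q^{1/4}$ are $\gg Q^{-1/2}$ apart. Hence there are $O(1)$ exceptional lines, and by Lemma \ref{lem:line} they contribute $O(1)$.

We sort the remaining points with $\Phi(\xi)\neq0$ into \emph{cells}, given by
$$a_n/2<Q\ell_n(\xi_n)\leq a_n,\qquad b_n/2<Q|\xi_n|\leq b_n\qquad(1\leq n\leq N),$$
where $a_n,b_n\in2^\IZ$ and $a_n\leq b_n\leq2X^2$. On a cell we have $\Phi(\xi)\ll Q^N\prod_ng(a_n)/b_n$. Since
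\begin{equation}\label{eq:cells}
\sum_{a,b\in2^\IZ,\ a\leq b\leq2X^2}(1+a)g(a)\ll\IL,
\end{equation}
it suffices to show that each non-empty cell contributes
\begin{equation}\label{eq:cell}
\ll(Q^{-N}+Q^{-1/4})\prod_n(1+a_n)g(a_n).
\end{equation}

Suppose the cell contains points $\xi,\xi'$ of two different lines. Their products with an integral basis of $\Oo_k$ are $2N$ linearly independent points of $\Lambda$. As $k$ is totally real, these points lie in the convex body
$$\{z\in\IC^N;\ Q\ell_n(z_n)\leq ca_n\text{ and }Q|z_n|\leq cb_n\text{ for all }n\},$$
where $c\geq1$ depends only on $k$. By Blichfeldt's theorem \cite{Bli}, a convex body of volume $V$ in $\IR^D$ whose lattice points do not lie in a hyperplane contains at most $D!\,V/\det\Lambda+D$ of them. This is $O(V)$, since $V\geq\det\Lambda/D!$. So the cell has $O(Q^{-2N}\prod_na_nb_n)$ points, and it contributes $\ll Q^{-N}\prod_na_ng(a_n)$.

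Suppose next that the cell lies in one line $\Lambda_\alpha$. By Lemma \ref{lem:line} it contributes $\ll H(\alpha)^{-N}\prod_ng(a_n)$. This gives (\ref{eq:cell}) if $H(\alpha)^N\geq Q^{1/4}$. Otherwise $Q>1$, and since the line is not exceptional, any point $\xi$ of the cell shows that
$$\prod_na_n\geq Q^{N/2}\prod_n|\xi_n|\gg Q^{N/2}.$$
The contribution is then $\ll Q^{-N/2}\prod_na_ng(a_n)$, and (\ref{eq:cell}) holds again.
\end{proof}

\section{The main estimate}\label{sec:estimate}
For $1\leq T\leq X$ we use (\ref{eq:split}) to write
$$f=f^\flat+f^\sharp,\qquad f^\flat=\Big(\prod_n\phi_n\Big)*\eta_X.$$
Thus $f^\sharp$ is the convolution with $\eta_X$ of a signed sum of $3^N-1$ products, each having at least one edge function among its factors.

\begin{lemma}\label{lem:edge}
Let $1\leq T,Y\leq X$ and $t\in\IR$, and put
$$\mathcal M=Y^{1/2}+\IL^N\big(T^N+T^{1/4}Y^{1/2-1/(8N)}\big).$$
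Then
$$E^*(f^\flat,w_t,Y)\ll\kappa^CT^\eps\mathcal M,\qquad E^*(f^\sharp,w_t,Y)\ll\kappa^CT^\eps(1+|t|)^{-1/2}\mathcal M.$$
Moreover, $\int_{\IC^N}|\widehat F_{f,0}|\ll\IL^N$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:poisson} with $h=f^\flat$ or $h=f^\sharp$. The derivatives of $F_{h,t}$ of order $i$ are $O_i((\kappa X)^i)$, so that $\widehat F_{h,t}(\zeta)\ll(\kappa X/|\zeta|)^{4N+2}$. Hence the terms with $R_\Cf|\xi|>X^2$ contribute $O(\kappa^C/X)$. This is acceptable, because $1+|t|\leq\kappa X$.

In the other terms we regard the convolution with $\eta_X$ as an average of translates. To each translate we apply Lemma \ref{lem:FT}, and then Proposition \ref{prop:dual} with $\Lambda=\Cf^*$ and $Q=R_\Cf/T$. As $R_\Cf\asymp Y^{1/(2N)}$, we have
$$YR_\Cf^{-N}\big(1+\IL^N(Q^{-N}+Q^{-1/4})\big)\ll\mathcal M.$$
This proves the first two bounds. For the last one we take $T=1$, $t=0$, and truncate in the same way. By (\ref{eq:cells}) the integral of $g(\ell_n(z))/|z|$ over the disc $|z|\leq X^2$ is $O(\IL)$.
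\end{proof}

The function $f^\flat$ has no edge factor, so here the saving $T^{-1/2}$ has to come from the integration over $t$. Let $v$ be a smooth function supported in $[-2,1]$, and put
$$v_T(u)=v(T\log u),\qquad\tilde v(s)=\int_\IR v(x)e^{sx}dx.$$
The entire function $\tilde v$ and its derivative decay rapidly in vertical strips. The Mellin transform of $v_T$ is $T^{-1}\tilde v(s/T)$. The next lemma follows Landau's treatment of the ideal theorem (compare \cite[\S12.2]{Tit}).

\begin{lemma}\label{lem:landau}
Suppose that $T=1$ or $\int v=0$. Then $E^*(f^\flat,v_T,Y)\ll T^{N-1/2+\eps}$ for $Y\geq1/2$.
\end{lemma}
\begin{proof}
For $\m\in\IZ^N$ put $e_\m(\theta)=e^{i\m\cdot\theta}$ and
$$L(s,\m)=\sum_{\Cf,\beta}e_\m(2\arg\beta)\Nm(\beta\Cf^{-1})^{-s}.$$
This vanishes unless $e_\m(2\arg\beta)$ is trivial on $\Oo_K^\times$. In that case orthogonality on the class group expresses it as a sum of $O(1)$ functions $L(s,\chi)$ of type (\ref{eq:type}), with bounded coefficients. By Hecke \cite{Hecke}, $L(s,\chi)$ is entire, except for a simple pole at $s=1$ when $\chi$ is trivial. It has polynomial growth in vertical strips, and
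\begin{equation}\label{eq:FE}
L(s,\chi)=\epsilon_\chi c_K^{1-2s}\gamma(s)L(1-s,\bar\chi),\qquad\gamma(s)=\prod_n\frac{\Gamma(1-s+|m_n|)}{\Gamma(s+|m_n|)},
\end{equation}
where $|\epsilon_\chi|=1$ and $c_K=(2\pi)^{-N}\sqrt{|\Delta_K|}$. Lemma \ref{lem:poisson} gives $E^*(1,w_0,Y)=o(Y)$ as $Y\to\infty$, so the pole accounts exactly for the main term in $E^*$. Hence, for $\sigma<1$,
\begin{equation}\label{eq:mellin}
E^*(e_\m,v_T,Y)=\frac1{2\pi iT}\int_{\Re s=\sigma}\tilde v(s/T)Y^sL(s,\m)\,ds.
\end{equation}
We take $s=-\eps+it$, insert (\ref{eq:FE}), and expand $L(1-s,\bar\chi)$ into its absolutely convergent series. It remains to bound, uniformly in $x>0$, the integral
$$J=\frac1T\int_\IR\tilde v(s/T)\gamma(s)x^{it}dt.$$

Stirling's formula gives $\gamma(s)\ll(1+|t|+|\m|)^{N+2N\eps}$. Its differentiated forms give, for $|t|\geq1$,
$$\frac d{dt}\log|\gamma(s)|\ll\frac1{|t|},\qquad\frac{d^2}{dt^2}\arg\gamma(s)=-\sum_n\frac{2t+O(1)}{t^2+m_n^2}.$$
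Consider a range $T'\leq|t|\leq2T'$, with $T'$ larger than a suitable constant. There the second derivative of the phase has modulus $\gg T'(T'+|\m|)^{-2}$. By our hypothesis, the maximum and the total variation of $\tilde v(s/T)$ on this range are $\ll(T'/T)(1+T'/T)^{-B}$. So the second derivative test bounds its contribution to $J$ by
$$T^{-2}(T')^{1/2}(T'+|\m|)^{N+1+2N\eps}(1+T'/T)^{-B}.$$
For bounded $t$ the same bound, with $T'=1$, is trivial. Summing over dyadic $T'$ we get
$$J\ll T^{N-1/2+2N\eps}(1+|\m|/T)^{N+2}.$$
The Fourier coefficients of $f^\flat$ are at most $\prod_n|\widehat\phi_n(m_n)|$ in modulus. By (\ref{eq:coeff}) the sum over $\m$ therefore costs only a factor $(\log2T)^N$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $T=1$ or $\int v=0$. Let $1\leq T,Z\leq X$ and $Y=X/Z$. Then
$$\sum_{\A\sim Z}\mu(\A)E^*(f,v_T,X/\Nm\A)\ll\frac{X^{1/2}}{T^{1/8}(\log2Z)^2}+Z^{1/2}T^{N-1/2}(TY)^\eps.$$
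\end{proposition}
\begin{proof}
By Lemma \ref{lem:landau} the contribution of $f^\flat$ is bounded by the second term. For $\A\sim Z$ the function $u\mapsto v_T(u\Nm\A/Z)$ is supported where $w_0=1$. Fourier inversion gives
\begin{equation}\label{eq:fourier}
v_T\Big(\frac{u\Nm\A}Z\Big)=\frac1{2\pi T}\int_\IR\tilde v(-it/T)\Big(\frac{\Nm\A}Z\Big)^{it}w_t(u)\,dt.
\end{equation}
Hence the contribution of $f^\sharp$ equals
\begin{equation}\label{eq:sharp}
\frac1{2\pi T}\int_\IR\tilde v(-it/T)Z^{-it}M(Z,t)E^*(f^\sharp,w_t,Y)\,dt.
\end{equation}
By Lemmas \ref{lem:mu} and \ref{lem:edge} this is $\ll Z^{1/2}(\log2Z)^{-N-2}T^{-1/2+\eps}\mathcal M$. Since $\IL\ll(\log2Z)(\log2Y)$, we have
$$(\log2Z)^{-N}\mathcal M\ll T^{1/4}Y^{1/2}+T^NY^\eps,$$
and the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:smooth}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
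Lemma \ref{lem:sieve} and Proposition \ref{prop:key} with $T=1$ give
$$E(\one_\I,v_1,X)\ll X^{1/2}+\sum_Z\Big(\frac{X^{1/2}}{(\log2Z)^2}+Z^{1/2}(X/Z)^\eps\Big)\ll X^{1/2}.$$
For $0<X<2$ the final bound is trivial. By a smooth partition of unity in $\log u$ we can write $w(u^{1/(2N)})=\sum_{i\geq i_0}v^{[i]}(i+\log u)$. Here the $v^{[i]}$ are supported in $[-2,1]$, and their derivatives are bounded uniformly in $i$. The total error is therefore $\ll\sum_{i\geq i_0}(\Hc^{2N}e^{-i})^{1/2}\ll\Hc^N$.
\end{proof}

For the remaining theorems we may assume that $\Hc$ is large. Fix a smooth non-increasing function $\Theta$ on $\IR$ with $\Theta(x)+\Theta(-x)=1$ and $\Theta(x)=0$ for $x\geq1$. From now on
$$W_T(u)=\Theta(T\log u),\qquad v(x)=\Theta(2x)-\Theta(x).$$
Then $v$ is odd, so $\int v=0$, and $v_T=W_{2T}-W_T$. In what follows $T$ and $Z$ run over powers of $2$ that are at least $1$.

\begin{lemma}\label{lem:sandwich}
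Let $T_1$ be a power of $2$ with $1\leq T_1\ll\Hc^N$. For one of the two values $X=\Hc^{2N}e^{\pm1/T_1}$ we have
$$E_K(\I,\Hc)\ll X^{1/2}+\frac{|\I|X}{T_1}+\sum_{Z\leq X}\Big|\sum_{\A\sim Z}\mu(\A)E^*(f,W_{T_1}-W_1,X/\Nm\A)\Big|.$$
\end{lemma}
\begin{proof}
We have $W_{T_1}(ue^{1/T_1})\leq\one_{(0,1]}(u)\leq W_{T_1}(ue^{-1/T_1})$ and $\int W_{T_1}=1+O(1/T_1)$. So $E_K(\I,\Hc)\ll|\I|X/T_1+|E(\one_\I,W_{T_1},X)|$ for one of the two values. We apply Theorem \ref{thm:smooth} to the weight $W_1$, and Lemma \ref{lem:sieve} to $W_{T_1}-W_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Lemma \ref{lem:sandwich}. For given $Z$ put $Y=X/Z$, and let $T_Z$ be the largest power of $2$ not exceeding $\min\{T_1,Y^{2/(2N+1)}\}$. Then
$$W_{T_1}-W_1=\sum_{T<T_Z}v_T+(W_{T_1}-W_{T_Z}).$$
By Proposition \ref{prop:key} the sum over $T$ contributes
\begin{equation}\label{eq:perZ}
\ll X^{1/2}(\log2Z)^{-2}+Z^{1/2}T_Z^{N-1/2}Y^\eps.
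\end{equation}
The function $W_{T_1}-W_{T_Z}$ vanishes unless $T_Z<T_1$, and in that case $Y\ll T_Z^{N+1/2}$. It is bounded, and supported in $|\log u|\leq1/T_Z$. As only $O(l^\eps)$ pairs $(\Cf,\beta)$ have norm $l$, it contributes
$$\ll Z^{1/2}Y^\eps(1+Y/T_Z)\ll Z^{1/2}T_Z^{N-1/2}Y^\eps,$$
which is within (\ref{eq:perZ}). Summing over $Z$ we find
$$E_K(\I,\Hc)\ll\frac{|\I|X}{T_1}+X^{1/2}\Big(1+\sum_YY^{-1/2+\eps}\min\{T_1,Y^{2/(2N+1)}\}^{N-1/2}\Big),$$
where $Y\geq1$ runs through a geometric progression of ratio $2$.

If $N=1$ the sum is at most $\sum_YY^{-1/6+\eps}\ll1$, and we take $T_1\asymp\Hc$. If $N\geq2$ its terms increase geometrically up to $Y\asymp T_1^{N+1/2}$, and decrease geometrically afterwards. The sum is then $O(T_1^{(2N-3)/4+\eps})$. The choice $T_1\asymp(1+|\I|\Hc^N)^{4/(2N+1)}$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:large}}
Fix $\Cf\in\R$ and a real smooth function $\Omega_1$ with compact support in $(\IC^\times)^N$. For large $R$, for $|t|=R^\lambda$, and for $\zeta\in\IC^N$ we consider
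$$S=\sum_{\beta\in\Cf}\Omega_1(\beta/R)\Nm(\beta)^{it}e(\langle\zeta,\beta\rangle).$$
The next two lemmas are uniform in $\zeta$, and in $\lambda$ in any bounded subset of $[3/2,\infty)$. The first uses van der Corput's method, which Heath-Brown \cite{HB} carried over to number fields in the case $r=3$. The second uses the bilinear method of Vinogradov and Korobov (see \cite[Section 8.5]{IK}), which was applied to number fields by Mitsui \cite{Mitsui}. What we need is a saving in all $2N$ real variables at once.

\begin{lemma}\label{lem:vdC}
For $r\geq3$ and $\lambda\geq3/2$ we have $S\ll_rR^{2N+\eps}(|t|/R^r)^{N/(2^{r-1}-1)}$.
\end{lemma}
\begin{proof}
We may assume $r-2+2^{2-r}\leq\lambda\leq r$. Above this range the bound is trivial, and below it we have $r\geq4$ and the bound for $r-1$ is stronger. Put $q=r-2$ and $G=(R^r/|t|)^{1/(2^{r-1}-1)}$, so that $1\leq G^{2^q}\leq R$. Put also $G_i=G^{2^{i-1}}\leq R^{1/2}$ for $1\leq i\leq q$. Applying the Weyl--van der Corput inequality $q$ times, with shifts in $\Oo_K\subseteq\Cf$, gives
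\begin{equation}\label{eq:weyl}
\Big(\frac{|S|}{R^{2N}}\Big)^{2^q}\ll G^{-2^qN}+(G_1\cdots G_q)^{-2N}\sum_{\mathbf y}\frac{|S_{\mathbf y}|}{R^{2N}}.
\end{equation}
Here $\mathbf y=(y_1,\ldots,y_q)\in\Oo_K^q$ with $0<|y_i|\leq G_i$, and
$$S_{\mathbf y}=\sum_{\beta\in\Cf}F(\beta/R),\qquad F(z)=\Omega_{\mathbf y}(z)\prod_ne^{i\Re\varphi_n(z_n)}.$$
The function $\Omega_{\mathbf y}$ is a product of translates of $\Omega_1$, and $\varphi_n$ is the $q$-fold difference of $2t\log z$ with the steps $\sigma_n(y_i)/R$.

Near the support, $|\varphi_n'|$ and $|\varphi_n''|$ have the order of
$$\Lambda_n=|t|R^{-q}\prod_i|\sigma_n(y_i)|\leq\Lambda_0,\qquad\Lambda_0=|t|R^{-q}G^{2^q-1}=R^2G^{-2^q}\geq R.$$
Separating variables as before, we get $\widehat F(\xi)\ll\prod_n\Lambda_n^{-1}(1+|\xi_n|/\Lambda_0)^{-3}$ from Lemma \ref{lem:stat} and integration by parts. Poisson summation then gives $S_{\mathbf y}\ll\Lambda_0^{2N}\prod_n\Lambda_n^{-1}$.

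A principal ideal has $O(R^\eps)$ generators $y\in\Oo_K$ with $|y|\leq G_i$. Hence $\sum_{0<|y|\leq G_i}\Nm(y)^{-1/2}\ll G_i^NR^\eps$. The last term in (\ref{eq:weyl}) is therefore $\ll R^\eps(\Lambda_0/R^2)^N=R^\eps G^{-2^qN}$, and so $S\ll R^{2N+\eps}G^{-N}$.
\end{proof}

Let $\mathcal B=\{x\in\Oo_K;\ |x|\leq Q\}$, let $d\geq1$ and $p=d(d+1)/2$. Let $J$ be the number of solutions in $\mathcal B^{2p}$ of the system
$$x_1^j+\cdots+x_p^j=y_1^j+\cdots+y_p^j\qquad(1\leq j\leq d).$$
Wooley's form of Vinogradov's mean value theorem for number fields \cite[Section 15]{Wooley} states that
\begin{equation}\label{eq:VMVT}
J\ll_{K,d,\eps}Q^{2Np+\eps}.
\end{equation}

\begin{lemma}\label{lem:vino}
For $\lambda\geq3/2$ we have $S\ll R^{2N-N/(256\lambda^2)+\eps}$.
\end{lemma}
\begin{proof}
Take $Q=R^{1/4}$ and $d=\lfloor2\lambda\rfloor$. We replace $\beta$ by $\beta+xy$ and average over $x,y\in\mathcal B$. Only $O(R^{2N})$ values of $\beta$ occur, and they satisfy $|\beta_n|\asymp R$. For each of them we expand $t\log\Nm(1+z/\beta)$ up to degree $d$ in $z$.

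Since $|t|(Q^2/R)^{d+1}\leq1$, the remainder has bounded derivatives as a function of $z/Q^2$ on $|z|\leq2Q^2$. The same is true of $\Omega_1((\beta+z)/R)$. On $|z|\leq Q^2$ the factor arising from these two functions is thus an integral of additive characters against a measure of bounded mass. It follows that $S\ll R^{2N}\sup|U|/(\#\mathcal B)^2$, the supremum being over sums
$$U=\sum_{x,y\in\mathcal B}e\Big(\sum_{j=1}^d\langle\gamma_j,x^jy^j\rangle\Big)$$
in which, for $j\geq2$, all coordinates of $\gamma_j\in\IC^N$ have modulus $\asymp R^{\lambda-j}$.

For $\mathbf u\in\Oo_K^d$ let $c(\mathbf u)$ count the $\mathbf x\in\mathcal B^p$ with $\sum_ix_i^j=u_j$ for all $j$. Then $\sum c(\mathbf u)=(\#\mathcal B)^p$ and $\sum c(\mathbf u)^2=J$. Two applications of H\"older's inequality give
$$|U|^{p^2}\leq(\#\mathcal B)^{2p(p-1)}\Big|\sum_{\mathbf u,\mathbf u'}a(\mathbf u)a'(\mathbf u')e\Big(\sum_j\langle\gamma_j,u_ju_j'\rangle\Big)\Big|$$
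with $|a|,|a'|\leq c$. The double sum is at most $J\prod_j\|\mathsf M_j\|$, where $\|\mathsf M_j\|$ is the operator norm of the matrix $(e(\langle\gamma_j,uu'\rangle))$ indexed by $u,u'\in\Oo_K$ with $|u|,|u'|\leq pQ^j$. By (\ref{eq:VMVT}) we get
\begin{equation}\label{eq:U}
\Big(\frac{|U|}{(\#\mathcal B)^2}\Big)^{p^2}\ll Q^\eps\prod_{j=1}^d\frac{\|\mathsf M_j\|}{Q^{2Nj}}.
\end{equation}

Each factor of the product is trivially $O(1)$. Now let $j\geq\lambda$ and $G=R^{j-\lambda}$. We split the range of $u$ into $O((1+Q^j/G)^{2N})$ sets whose diameter is a small multiple of $G$. In each set the points $\gamma_ju$ are $\gg1/G$ apart modulo the dual lattice of $\Oo_K$. By the large sieve inequality in $2N$ dimensions \cite{Hux}, the corresponding block of $\mathsf M_j$ has squared norm $O((Q^j+G)^{2N})$. Therefore
$$\frac{\|\mathsf M_j\|}{Q^{2Nj}}\ll\Big(\frac1G+\frac G{Q^{2j}}\Big)^N\ll R^{-N\min\{j-\lambda,\,\lambda-j/2\}}.$$
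The interval $[7\lambda/6,11\lambda/6]$ has length at least $1$, so it contains at least $\lambda/3$ integers $j$. For these the minimum is at least $\lambda/12$. Hence (\ref{eq:U}) is $O(R^{-N\lambda^2/36+\eps})$. As $p\leq\lambda(2\lambda+1)\leq8\lambda^2/3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Write $\delta=\delta_N$, and note that $\delta\leq N/2$ since $N\geq3$. We apply Lemma \ref{lem:sandwich} with $T_1\asymp\Hc^\delta$. By the trivial bound, the ideals with $\Nm\A>\Hc^{2\delta}$ contribute $O(X\Hc^{-\delta})$. For the others put $Y=X/\Nm\A$ and $R=Y^{1/(2N)}$. We write $W_{T_1}-W_1=\sum_{T<T_1}v_T$ and use Fourier inversion as in (\ref{eq:fourier}). In view of the rapid decay of $\tilde v$, it suffices to show that
\begin{equation}\label{eq:goal}
\sum_{\Nm\A\leq\Hc^{2\delta}}\ \sup_{|t|\leq\Hc^{\delta+\eps}}|E^*(f,w_t,Y)|\ll\Hc^{2N-\delta+C\eps}.
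\end{equation}

If $|t|\leq R^{3/2}$, then Lemma \ref{lem:edge} with $T=\max\{1,|t|\}$ gives $E^*(f,w_t,Y)\ll X^\eps Y^{3/4}$. Summed over $\A$ this is $O(X^{3/4+\eps})$, which is acceptable.

Let $|t|>R^{3/2}$. Then the main term in $E^*$ is negligible, because $\int w_t\ll|t|^{-B}$. The rest is $\sum_\Cf\sum_{\beta\in\Cf}F_{f,0}(\beta/R_\Cf)\Nm(\beta/R_\Cf)^{it}$. We insert a factor $\Omega_1(\beta/R)$ that equals $1$ on the support, and we apply Fourier inversion to $F_{f,0}$. By the last part of Lemma \ref{lem:edge} we get
$$E^*(f,w_t,Y)\ll1+\IL^N\sup_{\Cf,\zeta}|S|.$$

Suppose $\delta=rN/(N+2^{r-1}-1)$. The exponent of $R$ in Lemma \ref{lem:vdC} is at least $N$, so the sum over $\A$ exceeds the bound for $R=\Hc$ by at most a logarithm. Since $(r-\delta)N/(2^{r-1}-1)=\delta$, we obtain (\ref{eq:goal}).

Suppose $\delta=N^{1/3}/7$. Then $\delta/N<1/14$, so $R\geq\Hc^{13/14}$ and $\lambda\leq\frac{14}{13}(\delta+\eps)$. We have $(13/14)^3\cdot343>256$. For small $\eps$, Lemma \ref{lem:vino} therefore gives $S\ll Y\Hc^{-\delta}$, and (\ref{eq:goal}) follows again.
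\end{proof}

\section{Proof of Theorem \ref{thm:cond}}
For (i) we use the standard consequence $1/\zeta_k(s)\ll(2+|\Im s|)^{\eps'}$ of the hypothesis, valid for $\Re s\geq b+\eps'$ (compare \cite[\S14.2]{Tit}). By Perron's formula it gives
\begin{equation}\label{eq:muRH}
M(Z,t)\ll Z^{b/2+\eps'}(1+|t|)^{\eps'}
\end{equation}
for every $\eps'>0$. Mellin inversion on a line just left of $\Re s=0$, together with (\ref{eq:FE}) and (\ref{eq:coeff}), gives $E^*(f^\flat,w_t,Y)\ll\kappa^CT^{N+\eps'}$.

We now use the expression (\ref{eq:sharp}) for both $f^\flat$ and $f^\sharp$. We apply (\ref{eq:muRH}) for $f^\flat$ and for the term $T^N$ in $\mathcal M$, and we treat the other terms as before. This replaces the second term in Proposition \ref{prop:key} by $X^{b/2+C\eps'}T^N$. Summing over $Z$ and $T<T_1$ in Lemma \ref{lem:sandwich} yields
$$E_K(\I,\Hc)\ll\Hc^N+|\I|\Hc^{2N}/T_1+\Hc^{Nb+C\eps'}T_1^N.$$
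We take $T_1\asymp1+|\I|\Hc^N$ and $\eps'$ small, and (i) follows.

For (ii) note that the Fourier coefficients of $f$ are
$$\ll\prod_n(1+|m_n|)^{-1}(1+|m_n|/X)^{-B}.$$
So (\ref{eq:mellin}) with $\sigma=b$ gives $E^*(f,v_T,Y)\ll Y^bX^\eps$ for $T\leq X$. We use Lemma \ref{lem:sandwich} with $T_1\asymp\Hc^N$, and sum over $T<T_1$ and over $\A$. As $b\geq1/2$, the result is $O(X^{b+\eps})$. This proves (ii). \qed

\end{document}
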